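\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb, mathrsfs, tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\KHaus}{\mathsf{KHaus}}
\newcommand{\Nach}{\mathsf{Nach}}
\newcommand{\Met}{\mathsf{MetCH_{sep}}}
\newcommand{\SMet}{\mathsf{SMetCH}}
\newcommand{\bal}{\boldsymbol{ba\ell}}
\newcommand{\ubal}{\boldsymbol{uba\ell}}
\newcommand{\ibal}{\boldsymbol{iba\ell}}
\newcommand{\uibal}{\boldsymbol{uiba\ell}}
\newcommand{\ulbal}{\boldsymbol{ulba\ell}}
\newcommand{\unbal}{\boldsymbol{unba\ell}}
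\newcommand{\sbal}{\boldsymbol{sbal}}
\newcommand{\usbal}{\boldsymbol{usbal}}
\newcommand{\tl}{\boldsymbol{tl}}
\newcommand{\utl}{\boldsymbol{utl}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\comp}{\mathbin{;}}

\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\begin{document}

\title{Gelfand duality for metric compact Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that uniformly complete bounded archimedean $\ell$-algebras with a closed translation invariant lattice proximity are dual to compact Hausdorff spaces with a lower semicontinuous signed metric, and that every such proximity is reflexive. For separated metric compact Hausdorff spaces, the reflexive elements give a second duality, with uniformly complete translation lattices. The duality of Bezhanishvili and Morandi for Nachbin spaces is the case of metrics with values in $\{0,\infty\}$, and three of its axioms turn out to be redundant. We also determine which closed lattice proximities come from a signed metric after reparametrizing the real line, and give a finite equational axiomatization of the dual of separated metric compact Hausdorff spaces.
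\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gelfand duality recovers a compact Hausdorff space $X$ from the ring $C(X)$ of continuous real-valued functions, and identifies these rings as the uniformly complete bounded archimedean $\ell$-algebras ($\bal$-algebras). When $X$ carries more structure, one would like to read that structure off $C(X)$ as well. The classic example is a closed partial order \cite{Nac65}, which leads to the category $\Nach$ of Nachbin spaces. Following Lawvere \cite{Law73}, an order is a nonsymmetric metric with values in $\{0,\infty\}$. Allowing all values in $[0,\infty]$ leads to the category $\Met$ of separated metric compact Hausdorff spaces \cite{HR18}. Besides Nachbin spaces, it contains all compact metric spaces and the type spaces of continuous logic.

De Rudder and Hansoul \cite{DH18} extended Gelfand duality to $\Nach$ using lattice-ordered semirings, and Abbadini \cite[Thm.~5.58]{Abb21} did so using lattice-ordered monoids. Bezhanishvili and Morandi \cite[Thm.~6.7]{BM26} proved that $\Nach$ is dual both to the category $\usbal$ of uniformly complete bounded archimedean $\ell$-semialgebras and to the category $\unbal$ of uniformly complete $\bal$-algebras with a closed Nachbin proximity. Such a proximity satisfies five lattice axioms and four algebraic axioms, is reflexive, and has reflexive elements generating a dense subalgebra.

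Less is known for metrics. In the symmetric case, Ben Yaacov \cite[Sec.~4]{BY13} characterized the lattices of continuous $1$-Lipschitz functions and recovered the space from them. Abbadini and Hofmann \cite{AH26} recently proved that $\Met$ is dual to a variety of infinitary algebras. Their proof is categorical and does not supply an explicit axiomatization.

We extend both dualities of \cite{BM26} from $\Nach$ to $\Met$. We keep the five lattice axioms, drop reflexivity and density, and replace the four algebraic axioms by one of their consequences: $a\prec b$ implies $a+r\prec b+r$ for $r\in\RR$. We prove that the nonempty closed relations on $C(X)$ satisfying these axioms are exactly those of the form
\[
f\prec_d g\iff f(x)\le g(y)+d(x,y)\text{ for all }x,y\in X,
\]
where $d$ is a lower semicontinuous metric that may take negative values. This gives a duality in which reflexivity is a theorem. For spaces in $\Met$, we show that the reflexive elements, viewed only as a distributive lattice with $0$ and an action of $\RR$, give a second duality. Specializing to $\Nach$ recovers \cite[Thm.~6.7]{BM26}. It also shows that three of the axioms of $\unbal$ follow from the others, and that the addition and multiplication of a $\usbal$-algebra are determined by its order, zero, and translations.

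The same conclusions fail if only the lattice axioms are kept. We show that a closed lattice proximity has the above form, up to a reparametrization of $\RR$, iff its group of symmetries has dense orbits in $\RR$, and we give an example that is not even reflexive. Lastly, we obtain a finite equational axiomatization of the dual of $\Met$, as was done for compact Hausdorff spaces in \cite{MR17} and for Nachbin spaces in \cite{Abb21}.

Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:sub} we describe the closed invariant subordinations between two rings of continuous functions. In Section~\ref{sec:prox} we deduce the duality for invariant proximities and prove reflexivity. Section~\ref{sec:tl} treats translation lattices, and Section~\ref{sec:main} contains the main theorem and its specialization to $\Nach$. Section~\ref{sec:hom} examines what happens without translation invariance. In Section~\ref{sec:eq} we compare our results to \cite{AH26} and give the equational axiomatization.

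\section{Preliminaries}\label{sec:prelim}

We write $\KHaus$ for the category of compact Hausdorff spaces, $\bal$ for that of bounded archimedean $\ell$-algebras over $\RR$ and unital $\ell$-algebra homomorphisms, and $\ubal$ for the full subcategory of uniformly complete algebras. We use Gelfand duality in the following form (see \cite{BMO13}).

\begin{theorem}[Gelfand duality]
The functor $\C:\KHaus\to\bal$ sending $X$ to $C(X)$ is contravariantly adjoint to the functor $\X:\bal\to\KHaus$ sending $A$ to its space $X_A$ of maximal $\ell$-ideals. The unit $X\to X_{C(X)}$ is a homeomorphism. The unit $A\to C(X_A)$ is an isometric embedding with dense image, and so is an isomorphism iff $A\in\ubal$.
\end{theorem}

\begin{convention}
All spaces are compact Hausdorff. We regard $A\in\bal$ as a subalgebra of $C(X_A)$, so that a morphism $\alpha$ is given by $\alpha(a)=a\circ\X\alpha$. In proofs we assume that spaces are nonempty and algebras have more than one element, the remaining cases being trivial.
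\end{convention}

A lower semicontinuous function $h:X\times Y\to(-\infty,\infty]$ is bounded below. Moreover, $y\mapsto\min_x h(x,y)$ is lower semicontinuous because the projection $X\times Y\to Y$ is a closed map. We also need the following theorem \cite{Kat51,Ton52}.

\begin{theorem}[Kat\v{e}tov--Tong]\label{thm:KT}
If $u:X\to\RR$ is upper semicontinuous, $v:X\to\RR$ is lower semicontinuous, and $u\le v$, then $u\le h\le v$ for some $h\in C(X)$.
\end{theorem}

\begin{definition}\
\begin{enumerate}
\item A \emph{signed metric} on $X$ is a map $d:X\times X\to(-\infty,\infty]$ with $d(x,x)=0$ and $d(x,z)\le d(x,y)+d(y,z)$. It is a \emph{metric} if $d\ge0$, and it is \emph{separated} if $d(x,y)=d(y,x)=0$ implies $x=y$.
\item Let $\SMet$ be the category of compact Hausdorff spaces with a lower semicontinuous signed metric. Its morphisms $\varphi:(X,d)\to(X',d')$ are the continuous maps that are \emph{nonexpansive}, meaning that $d'(\varphi(x),\varphi(y))\le d(x,y)$.
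\item Let $\Met$ be the full subcategory of those $(X,d)$ for which $d$ is a separated metric.
\end{enumerate}
\end{definition}

Setting $x\le y$ iff $d(x,y)=0$ identifies lower semicontinuous metrics with values in $\{0,\infty\}$ with closed quasi-orders. In this way $\Nach$ is a full subcategory of $\Met$. For $(X,d)\in\SMet$ we set
\[
C_d(X)=\{f\in C(X): f(x)\le f(y)+d(x,y)\text{ for all }x,y\in X\}.
\]
For a Nachbin space this is the set $C_\le(X)$ of continuous order-preserving functions.

\section{Subordinations between \texorpdfstring{$\bal$}{bal}-algebras}\label{sec:sub}

We list the axioms of \cite[Sec.~4]{BM26} for a binary relation $\prec$ on $A\in\bal$, keeping their numbering. The lattice axioms are:
\begin{enumerate}[label=(P\arabic*)]
\item $a\prec b$ implies $a\le b$;
\item $a'\le a\prec b\le b'$ implies $a'\prec b'$;
\item $a\prec b$ and $a\prec b'$ imply $a\prec b\wedge b'$;
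\item $a\prec b$ and $a'\prec b$ imply $a\vee a'\prec b$;
\item $a\prec b$ implies $a\prec c\prec b$ for some $c$.
\end{enumerate}
The algebraic axioms are:
\begin{enumerate}[label=(P\arabic*),start=6]
\item $a\prec b$ and $a'\prec b'$ imply $a+a'\prec b+b'$;
\item $a\prec b$ and $a'\prec b'$ imply $aa'\prec bb'$, provided $a,b,a',b'\ge0$;
\item $r\prec r$ for each $r\in\RR$;
\item $a\prec b$ implies $ra\prec rb$ for each real $r\ge0$.
\end{enumerate}
The relation is \emph{reflexive} if
\begin{enumerate}
\item[(RP5)] $a\prec b$ implies $a\prec c\prec c\prec b$ for some $c$.
\end{enumerate}
We work instead with the following consequence of (P6) and (P8):
\begin{enumerate}
\item[(T)] $a\prec b$ implies $a+r\prec b+r$ for each $r\in\RR$.
\end{enumerate}
Apart from (P1), (P5), and (RP5), these axioms make sense for a relation between two different algebras.

\begin{definition}
Let $A,B\in\bal$. A \emph{subordination} from $A$ to $B$ is a nonempty relation ${\prec}\subseteq A\times B$ satisfying (P2)--(P4). A relation is \emph{invariant} if it satisfies (T), and \emph{closed} if it is closed in the norm topology of $A\times B$.
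\end{definition}

By (P2)--(P4), a subordination is a sublattice of $A\times B$.

\begin{definition}
A \emph{kernel} from $X$ to $Y$ is a lower semicontinuous map $k:X\times Y\to(-\infty,\infty]$. For $f\in C(X)$ and $g\in C(Y)$, set
\[
f\prec_k g\iff f(x)\le g(y)+k(x,y)\text{ for all }x\in X,\ y\in Y.
\]
For nonempty $P\subseteq C(X)\times C(Y)$, set
\[
k_P(x,y)=\sup\{a(x)-b(y):(a,b)\in P\}.
\]
\end{definition}

Being a supremum of continuous functions, $k_P$ is a kernel. Also, $\prec_k$ is a closed invariant subordination; it is nonempty since $m\prec_k0$ for each real lower bound $m$ of $k$. The first part of the next lemma is the two-point argument of Kakutani and Stone (see \cite{Kak41}).

\begin{lemma}\label{lem:two}
Let $X,Y$ be nonempty, $P$ a nonempty sublattice of $C(X)\times C(Y)$, $f\in C(X)$, and $g\in C(Y)$.
\begin{enumerate}
\item If for all $x,y$ there is $(a,b)\in P$ with $f(x)<a(x)$ and $b(y)<g(y)$, then there is $(a,b)\in P$ with $f\le a$ and $b\le g$.
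\item If $P$ is invariant and $f\prec_{k_P}g$, then for each $\eps>0$ there is $(a,b)\in P$ with $f-\eps\le a$ and $b\le g+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $x,y$ choose such a pair $(a_{xy},b_{xy})$. For fixed $x$, finitely many of the open sets $\{b_{xy}<g\}$ cover $Y$. The meet $(a_x,b_x)\in P$ of the corresponding pairs satisfies $f(x)<a_x(x)$ and $b_x\le g$. Finitely many of the open sets $\{f<a_x\}$ cover $X$, and the join of the corresponding pairs is as required.

(2) Given $x,y$, choose $(a,b)\in P$ with $a(x)-b(y)>f(x)-g(y)-\eps$. By invariance we may assume that $b(y)=g(y)$, and then $a(x)>f(x)-\eps$. Now apply (1) to $f-\eps$ and $g+\eps$.
\end{proof}

\begin{theorem}[Stone--Weierstrass for subordinations]\label{thm:SW}\
\begin{enumerate}
\item If $\prec$ is an invariant subordination from $A$ to $B$, then its closure in $C(X_A)\times C(X_B)$ is $\prec_{k_\prec}$.
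\item The maps $k\mapsto{\prec_k}$ and ${\prec}\mapsto k_\prec$ are mutually inverse order-isomorphisms between the kernels from $X$ to $Y$ and the closed invariant subordinations from $C(X)$ to $C(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The relation $\prec_{k_\prec}$ is closed and contains $\prec$. Let $f\prec_{k_\prec}g$ and $\eps>0$. Lemma~\ref{lem:two}(2) gives $a\prec b$ with $f-\eps\le a$ and $b\le g+\eps$. By density, there are $a'\in A$ and $b'\in B$ with
\[
f-3\eps\le a'\le f-\eps\quad\text{and}\quad g+\eps\le b'\le g+3\eps.
\]
Then $a'\prec b'$ by (P2). Thus, $(f,g)$ is in the closure of $\prec$.

(2) Both maps preserve order, so by (1) it suffices to prove that $k_{\prec_k}=k$. Clearly $k_{\prec_k}\le k$. Let $r<k(x,y)$ be real, and let $m\le r$ be a real lower bound of $k$. There are open $U\ni x$ and $V\ni y$ with $k>r$ on $U\times V$. Urysohn's lemma gives continuous $f:X\to[m,r]$ and $g:Y\to[0,r-m]$ such that $f(x)=r$, $g(y)=0$, $f=m$ off $U$, and $g=r-m$ off $V$. Then $f(x')-g(y')$ is at most $r$ on $U\times V$ and at most $m$ elsewhere. Therefore, $f\prec_kg$, and hence $k_{\prec_k}(x,y)\ge r$.
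\end{proof}

We write $\comp$ for composition of relations, from left to right. For kernels $k$ from $X$ to $Y$ and $l$ from $Y$ to $Z$, define the kernel $k\comp l$ as in \cite{Law73}:
\[
(k\comp l)(x,z)=\inf_{y\in Y}\big(k(x,y)+l(y,z)\big).
\]
The identity for this composition is the kernel $\iota$ that is $0$ on the diagonal and $\infty$ elsewhere, and $\prec_\iota$ is the order of $C(X)$.

\begin{theorem}\label{thm:comp}
For kernels $k$ and $l$ as above, ${\prec_k}\comp{\prec_l}={\prec_{k\comp l}}$.
\end{theorem}

\begin{proof}
The inclusion $\subseteq$ is clear. Let $f\prec_{k\comp l}g$ and set
\[
u(y)=\max_x\big(f(x)-k(x,y)\big),\qquad v(y)=\min_z\big(g(z)+l(y,z)\big).
\]
Then $u$ is upper semicontinuous, $v$ is lower semicontinuous, and $u\le v$. Choose $M>0$ with $u\le M$ and $-M\le v$. Theorem~\ref{thm:KT}, applied to the real-valued functions $u\vee(-M)\le v\wedge M$, gives $h\in C(Y)$ with $u\le h\le v$. This says that $f\prec_kh\prec_lg$.
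\end{proof}

\begin{proposition}\label{prop:dict}
Let $k$ be a kernel.
\begin{enumerate}
\item $\prec_k$ satisfies \textup{(P8)} iff $k\ge0$.
\item If $k\ge0$, then each of \textup{(P6)}, \textup{(P7)}, and \textup{(P9)} holds for $\prec_k$ iff $k$ takes values in $\{0,\infty\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) is immediate. For (2), if $k$ takes values in $\{0,\infty\}$, then $f\prec_kg$ means that $f(x)\le g(y)$ whenever $k(x,y)=0$, and the three axioms follow. Conversely, each of the three yields $2f\prec_k2g$ whenever $f\prec_kg$ and $f,g\ge0$; for (P7) we use $2\prec_k2$. By Theorem~\ref{thm:SW}(2) and (T), $k(x,y)$ is the supremum of $f(x)-g(y)$ over such pairs. Thus, $2k\le k$.
\end{proof}

Identifying a closed relation with the kernel that is $0$ on it and $\infty$ off it, the last three results give:

\begin{corollary}\label{cor:rel}
The category of compact Hausdorff spaces and kernels is equivalent to that of $\ubal$-algebras and closed invariant subordinations. Closed relations correspond to the closed subordinations satisfying \textup{(P6)} and \textup{(P8)}.
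\end{corollary}

\begin{remark}
For boolean algebras and distributive lattices, it is well known that subordinations correspond to closed relations and that interpolation corresponds to transitivity; see \cite{ABC23,KMJ26} and the references there. This is the model for Corollary~\ref{cor:rel} and for the next section. A version of Gelfand duality for the more restrictive continuous relations is in \cite{BCM22}.
\end{remark}

\section{Invariant proximities on \texorpdfstring{$\bal$}{bal}-algebras}\label{sec:prox}

\begin{definition}\
\begin{enumerate}
\item A \emph{lattice proximity} on $A\in\bal$ is a nonempty relation satisfying (P1)--(P5). If it also satisfies (T), we call it an \emph{invariant proximity}.
\item Let $\ibal$ be the category of $\bal$-algebras with an invariant proximity and $\bal$-morphisms preserving it.
\item Let $\uibal$ be the full subcategory of those $(A,\prec)$ with $A\in\ubal$ and $\prec$ closed.
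\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:objects}
If $(A,\prec)\in\ibal$, then $\X(A,\prec):=(X_A,k_\prec)$ is in $\SMet$. If $(X,d)\in\SMet$, then $\C(X,d):=(C(X),\prec_d)$ is in $\uibal$.
\end{lemma}

\begin{proof}
Write $k=k_\prec$. If $a\prec b$, choose $c$ with $a\prec c\prec b$. Then
\[
a(x)-b(z)=\big(a(x)-c(y)\big)+\big(c(y)-b(z)\big)\le k(x,y)+k(y,z),
\]
which gives the triangle inequality. By (P1), $k(x,x)\le0$. Since $-\infty<k(x,x)\le2k(x,x)$, we get $k(x,x)=0$.

For the second statement, $\prec_d$ is a closed invariant subordination. It satisfies (P1) since $d\le\iota$, and (P5) by Theorem~\ref{thm:comp} since $d\le d\comp d$.
\end{proof}

\begin{theorem}\label{thm:signed}
The functors $\X$ and $\C$ lift to a contravariant adjunction between $\ibal$ and $\SMet$, and it restricts to a dual equivalence between $\uibal$ and $\SMet$.
\end{theorem}

\begin{proof}
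Let $(A,\prec),(B,\prec')\in\ibal$, let $\alpha:A\to B$ be a $\bal$-morphism, and set $\varphi=\X\alpha$ and $d'=k_{\prec'}$. By the definition of $k_\prec$, the map $\varphi$ is nonexpansive iff
\[
a(\varphi(y))-b(\varphi(y'))\le d'(y,y')\quad\text{for all }a\prec b\text{ and }y,y'\in X_B,
\]
that is, iff $a\prec b$ implies $\alpha(a)\prec_{d'}\alpha(b)$. Therefore, $\varphi$ is nonexpansive if $\alpha$ preserves proximity, and by Theorem~\ref{thm:SW} the converse holds when $(B,\prec')\in\uibal$. Since $k_{\prec_d}=d$, the unit $X\to X_{C(X)}$ is an isomorphism in $\SMet$. It follows that $\X$ and $\C$ are functors, and that the natural bijection of Gelfand duality restricts to
\[
\hom_{\ibal}\big((A,\prec),\C(X,d)\big)\cong\hom_{\SMet}\big((X,d),\X(A,\prec)\big).
\]
By Theorem~\ref{thm:SW}(1), the unit $(A,\prec)\to\C\X(A,\prec)$ is an isomorphism iff $(A,\prec)\in\uibal$.
\end{proof}

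We next show that reflexivity, which is assumed in \cite{BM26}, is automatic. The proof starts like that of Urysohn's lemma, with functions in place of open sets.

\begin{theorem}\label{thm:refl}
A closed lattice proximity on $A\in\ubal$ satisfying either \textup{(T)} or \textup{(P8)} is reflexive.
\end{theorem}

\begin{proof}
Let $A=C(X)$ and $f\prec g$. Repeated use of (P5) gives $h_q\in A$, for dyadic $q\in[0,1]$, such that $h_0=f$, $h_1=g$, and
\[
h_{j/2^n}\prec h_{(j+1)/2^n}\qquad(0\le j<2^n).
\]
By (P1), $h_q$ increases with $q$. We will find a function $c:X\to\RR$ with $f\le c\le g$ and elements $s_n\prec t_n$ of $A$ such that $s_n\le c\le t_n$ and $\|t_n-s_n\|\to0$. Then $c\in A$, and $c\prec c$ because $\prec$ is closed. By (P2), this proves (RP5). For fixed $n$, write $q_j=j/2^n$.

Suppose that (T) holds. By Theorem~\ref{thm:SW}, ${\prec}={\prec_k}$ for some kernel $k$, so $\prec$ is a convex subset of $A\times A$. Hence,
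\[
s_n:=2^{-n}\sum_{j<2^n}h_{q_j}\ \prec\ 2^{-n}\sum_{j<2^n}h_{q_{j+1}}=:t_n.
\]
We have $f\le s_n\le s_{n+1}\le t_{n+1}\le t_n\le g$ and $t_n-s_n=2^{-n}(g-f)$. Take for $c$ the pointwise supremum of the $s_n$.

Suppose that (P8) holds. Choose $M>0$ with $-M\le f\le g\le M$ and set $r_q=M(1-2q)$. Let $c$ be the pointwise supremum of the functions $h_q\wedge r_q$. Then $f=h_0\wedge r_0\le c\le g$. Since $r_{q_{j+1}}\prec r_{q_j}$ and $\prec$ is a sublattice of $A\times A$,
\[
s_n:=\bigvee_{j<2^n}(h_{q_j}\wedge r_{q_{j+1}})\ \prec\ \bigvee_{j<2^n}(h_{q_{j+1}}\wedge r_{q_j})=:t_n.
\]
As $h_q$ increases and $r_q$ decreases, $s_n\le c\le t_n$. Put $\delta=2^{1-n}M$. For $j<2^n-1$, the $j$th term of $t_n$ exceeds the $(j+1)$st term of $s_n$ by at most $2\delta$. The last term of $t_n$ is at most $-M+\delta\le s_n+\delta$. Thus, $t_n\le s_n+2\delta$.
\end{proof}

\begin{corollary}\label{cor:dist}
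Let $(X,d)\in\SMet$.
\begin{enumerate}
\item $f\prec_dg$ iff $f\le c\le g$ for some $c\in C_d(X)$.
\item $d(x,y)=\sup\{c(x)-c(y):c\in C_d(X)\}$ for all $x,y\in X$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $c\prec_dc$ iff $c\in C_d(X)$, so (1) follows from Lemma~\ref{lem:objects} and Theorem~\ref{thm:refl}. If $f\le c\le g$, then $f(x)-g(y)\le c(x)-c(y)$. Hence, (2) follows from (1) and $d=k_{\prec_d}$.
\end{proof}

\begin{remark}
By (1), on a Nachbin space $\prec_d$ is the proximity $\prec_X$ of \cite{BM26}. Formula (2) is not new. For metrics it follows from the extension theorems of \cite{Mat00,BY13,AH26}, and formulas of this kind go back to the work of Levin and Milyutin \cite{LM79} on mass transfer.
\end{remark}

\section{Translation lattices}\label{sec:tl}

In general $C_d(X)$ is not closed under addition, so the monoids and semialgebras of \cite{DH18,Abb21,BM26} cannot describe it. It is, however, closed under adding constants. We therefore use a pointed version of Kaplansky's translation lattices \cite{Kap48}.

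\begin{definition}
A \emph{translation lattice} is a distributive lattice $L$ with a distinguished element $0$ and an action $(a,r)\mapsto a+r$ of the group $(\RR,+)$ by lattice automorphisms, subject to the following conditions, where $r$ also denotes $0+r$.
\begin{enumerate}
\item $a\le a+r$ for all $a\in L$ and $r\ge0$.
\item $L$ is \emph{bounded}: each $a\in L$ satisfies $-n\le a\le n$ for some $n\in\NN$.
\item $L$ is \emph{archimedean}: if $a\le b+r$ for all $r>0$, then $a\le b$.
\end{enumerate}
Let $\tl$ be the category of translation lattices and lattice homomorphisms preserving $0$ and the action.
\end{definition}

Each $L\in\tl$ is a metric space, in the ordinary sense, under
\[
\rho(a,b)=\inf\{r\ge0:a\le b+r\text{ and }b\le a+r\}.
\]
The lattice operations, the translations, and all morphisms are $1$-Lipschitz for $\rho$, and the order is closed. Let $\utl$ be the full subcategory of $\tl$ of those $L$ that are \emph{uniformly complete}, that is, complete for $\rho$.

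If $(X,d)\in\Met$, then $C_d(X)$ is a closed invariant sublattice of $C(X)$ containing $0$, and $\rho$ is the uniform distance. This gives a contravariant functor $\D:\Met\to\utl$ with $\D(X,d)=C_d(X)$, acting on morphisms by composition.

In the other direction, for $L\in\tl$ let $X_L=\hom_{\tl}(L,\RR)$, with the topology of pointwise convergence, and set
\[
d_L(x,y)=\sup\{x(a)-y(a):a\in L\}.
\]
Since $L$ is bounded, $X_L$ is a closed subspace of a product of compact intervals. Clearly $d_L$ is a separated lower semicontinuous signed metric, and taking $a=0$ shows that $d_L\ge0$. This gives a contravariant functor $\Y:\tl\to\Met$, again acting by composition. Evaluation defines natural morphisms
\[
\psi_L:L\to C_{d_L}(X_L)\quad\text{and}\quad\zeta_X:(X,d)\to\Y\D(X,d).
\]
That a translation lattice embeds in a lattice of continuous functions is due to Kaplansky \cite{Kap48}. We include the argument, and identify the closure of the image.

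\begin{proposition}\label{prop:psi}
For $L\in\tl$, the map $\psi_L$ is an isometric embedding with dense image. Thus, it is an isomorphism iff $L\in\utl$.
\end{proposition}

\begin{proof}
Let $a\not\le b$. Then $a\not\le b+r$ for some $r>0$, so some prime filter $F$ of $L$ contains $a$ but not $b+r$. For $c\in L$, the set $T_c=\{t\in\RR:c-t\in F\}$ is a downset of $\RR$. By boundedness, $c-t\ge a$ for $t$ sufficiently negative and $c-t\le b+r$ for $t$ sufficiently large. Therefore, $h(c):=\sup T_c$ is real. Since
\[
T_{c\vee c'}=T_c\cup T_{c'},\qquad T_{c\wedge c'}=T_c\cap T_{c'},\qquad T_{c+s}=T_c+s,
\]
the map $x=h-h(0)$ belongs to $X_L$. From $0\in T_a$ and $-r\notin T_b$ we get $x(a)\ge x(b)+r$. Thus, $\psi_L$ reflects order. As it preserves translations, it is isometric.

The set $P=\{(\psi_L(a),\psi_L(a)):a\in L\}$ is an invariant sublattice of $C(X_L)\times C(X_L)$ with $k_P=d_L$. If $f\in C_{d_L}(X_L)$ and $\eps>0$, then Lemma~\ref{lem:two}(2) with $g=f$ gives $a\in L$ such that $f-\eps\le\psi_L(a)\le f+\eps$.
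\end{proof}

\begin{proposition}\label{prop:zeta}
For $(X,d)\in\Met$, the map $\zeta_X$ is an isomorphism.
\end{proposition}

\begin{proof}
The map $\zeta_X$ is continuous, and it preserves distances by Corollary~\ref{cor:dist}(2). It is one-to-one since $d$ is separated. By compactness, it remains to show that it is onto.

Let $h:C_d(X)\to\RR$ be a $\tl$-morphism and let $a_1,\dots,a_n\in h^{-1}(0)$. Set
\[
u=0\vee a_1\vee\dots\vee a_n\quad\text{and}\quad v=0\wedge a_1\wedge\dots\wedge a_n,
\]
so $h(u)=h(v)=0$. If the $a_i$ had no common zero, then $u-v$ would be strictly positive, so $u\ge v+\eps$ for some $\eps>0$. Applying $h$ would give $0\ge\eps$. Therefore, by compactness, all members of $h^{-1}(0)$ vanish at some point $x$. For each $a\in C_d(X)$ we have $a-h(a)\in h^{-1}(0)$, and hence $h(a)=a(x)$.
\end{proof}

\section{Lifting Gelfand duality to metric compact Hausdorff spaces}\label{sec:main}

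We now combine the two previous sections. For $(A,\prec)\in\ibal$, let $\R(A,\prec)=\{a\in A:a\prec a\}$, and let $\R$ act on morphisms by restriction.

\begin{definition}
An invariant proximity $\prec$ on $A\in\bal$ is a \emph{Lawvere proximity} if $0\prec0$ and the $\bal$-subalgebra generated by $\R(A,\prec)$ is dense in $A$. Let $\ulbal$ be the full subcategory of $\uibal$ of those $(A,\prec)$ for which $\prec$ is a Lawvere proximity.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
The functor $\R:\ulbal\to\utl$ is an equivalence, and both categories are dually equivalent to $\Met$.
\[
\begin{tikzcd}
\ulbal \arrow[rr,"\R"] \arrow[dr,shift left=.5ex,"\X"] && \utl \arrow[dl,shift right=.5ex,"\Y"'] \\
& \Met \arrow[ul,shift left=.5ex,"\C"] \arrow[ur,shift right=.5ex,"\D"'] &
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
Let $(X,d)\in\SMet$. We have $0\prec_d0$ iff $d\ge0$, and $\R\C(X,d)=C_d(X)$. By the Stone--Weierstrass theorem, $C_d(X)$ generates a dense subalgebra iff it separates points. By Corollary~\ref{cor:dist}(2), this happens iff $d$ is separated. Thus, Theorem~\ref{thm:signed} restricts to a dual equivalence between $\ulbal$ and $\Met$. By Propositions~\ref{prop:psi} and~\ref{prop:zeta}, $\D$ and $\Y$ form a dual equivalence between $\Met$ and $\utl$. Since $\R\circ\C=\D$, it follows that $\R$ takes $\ulbal$ to $\utl$ and is an equivalence.
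\end{proof}

The next theorem locates Nachbin spaces in both dualities.

\begin{theorem}\label{thm:nach}
For $(X,d)\in\Met$, the following are equivalent.
\begin{enumerate}
\item $(X,d)\in\Nach$.
\item $\prec_d$ satisfies one of \textup{(P6)}, \textup{(P7)}, \textup{(P9)}.
\item $\prec_d$ satisfies all of \textup{(P6)}, \textup{(P7)}, \textup{(P9)}.
\item The translation lattice $C_d(X)$ satisfies
\begin{equation}
\forall a\ \ \forall\eps>0\ \ \exists b:\quad b\wedge0\le a\le(b-1)\vee\eps.\tag{N}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The first three are equivalent by Proposition~\ref{prop:dict}. If (1) holds, then $b=(1+1/\eps)a$ is in $C_\le(X)$ and witnesses (N).

Suppose that (N) holds and $0<d(x,y)<\infty$. By Corollary~\ref{cor:dist}(2), there is $a\in C_d(X)$ with
\[
s:=a(x)-a(y)>\max\{0,d(x,y)-1\}.
\]
After a translation, $a(x)=s/2$ and $a(y)=-s/2$. Take $b$ as in (N) for $\eps=s/4$. Since $a(y)<0$ and $a(x)>\eps$, we get $b(y)\le a(y)$ and $a(x)\le b(x)-1$. Then $d(x,y)\ge b(x)-b(y)\ge s+1$, contrary to the choice of $a$.
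\end{proof}

\begin{corollary}\label{cor:BM}\
\begin{enumerate}
\item A closed relation on $A\in\ubal$ satisfying \textup{(P1)--(P6)} and \textup{(P8)} also satisfies \textup{(P7)}, \textup{(P9)}, and \textup{(RP5)}. The category of such pairs is dually equivalent to that of compact Hausdorff spaces with a closed quasi-order.
\item $\unbal$ is the full subcategory of $\ulbal$ defined by \textup{(P6)}.
\item The forgetful functor is an isomorphism of $\usbal$ onto the full subcategory of $\utl$ defined by \textup{(N)}.
\end{enumerate}
In particular, Theorem~\ref{thm:main} restricts to \cite[Thm.~6.7]{BM26}.
\end{corollary}

\begin{proof}
Since (P6) and (P8) imply (T), (1) follows from Proposition~\ref{prop:dict} and Theorems~\ref{thm:signed} and~\ref{thm:refl}. The objects of $\unbal$ are the $\ubal$-algebras with a closed relation that satisfies (P1)--(P9) and (RP5) and whose reflexive elements generate a dense subalgebra. As (T) and $0\prec0$ imply (P8), (2) follows from (1).

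For (3), let $S\in\usbal$. By \cite[Prop.~3.12]{BM26}, $S$ is an $\sbal$-subalgebra of some $B\in\bal$ with $B=S-S$, and by definition $S$ is complete in the norm of $B$. Thus, $S$ is a closed sublattice of $C(X_B)$ that separates points, contains $\RR$, and is closed under addition. Consequently,
\[
d(x,y)=\sup\{a(x)-a(y):a\in S\}
\]
is a separated lower semicontinuous metric with $2d\le d$, so $(X_B,d)\in\Nach$. Applying Lemma~\ref{lem:two}(2) to the diagonal of $S$ gives $S=C_\le(X_B)$. Therefore, $S$ is in $\utl$ and satisfies (N). Conversely, by Theorems~\ref{thm:main} and~\ref{thm:nach}, each $L\in\utl$ satisfying (N) is isomorphic to some $C_\le(X)$, and so underlies a $\usbal$-algebra.

Each $\sbal$-morphism preserves addition and fixes $\RR$, so it is a $\tl$-morphism. By Theorem~\ref{thm:main}, each $\tl$-morphism $C_\le(Y)\to C_\le(X)$ is composition with a map $X\to Y$, so it is an $\sbal$-morphism. Applied to identity maps, this also shows that the $\usbal$-structure on $L$ is unique.
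\end{proof}

The diagram below summarizes our results. Horizontal arrows are equivalences and vertical arrows are full embeddings.
\[
\begin{tikzcd}[column sep=3pc]
\uibal \arrow[rr,"\X"] && \SMet^{\mathrm{op}} \\
\ulbal \arrow[u,hook] \arrow[r,"\R"] & \utl \arrow[r,"\Y"] & (\Met)^{\mathrm{op}} \arrow[u,hook] \\
\unbal \arrow[u,hook] \arrow[r,"\R"] & \usbal \arrow[u,hook] \arrow[r,"\Y"] & \Nach^{\mathrm{op}} \arrow[u,hook]
\end{tikzcd}
\]

\section{Proximities without translation invariance}\label{sec:hom}

Axiom (T) is the only proximity axiom in Theorem~\ref{thm:signed} that refers to the arithmetic of $\RR$. We show that, up to a change of coordinate, it follows from a homogeneity condition. We then show that it cannot simply be omitted.

Let $H$ be the group of increasing homeomorphisms of $\RR$. For $\gamma\in H$, the map $f\mapsto\gamma\circ f$ is a lattice automorphism and a homeomorphism of $C(X)$.

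\begin{definition}
The \emph{symmetry group} of a lattice proximity $\prec$ on $C(X)$ is
\[
G=\{\gamma\in H: f\prec g\iff\gamma\circ f\prec\gamma\circ g\text{ for all }f,g\in C(X)\}.
\]
We call $\prec$ \emph{homogeneous} if every orbit of $G$ is dense in $\RR$.
\end{definition}

We use H\"older's theorem in the following form (see \cite[Thm.~6.10]{Ghy01}). If $Z$ is a subgroup of $H$ in which only the identity has a fixed point, then there are a one-to-one homomorphism $\chi:Z\to(\RR,+)$ and an order-preserving map $\tau:\RR\to\RR$ such that
\begin{equation}\label{eq:holder}
\tau\circ\kappa=\tau+\chi(\kappa)\quad\text{for all }\kappa\in Z.
\end{equation}

\begin{theorem}\label{thm:hom}
A closed lattice proximity $\prec$ on $C(X)$ is homogeneous iff there are $\tau\in H$ and a lower semicontinuous signed metric $d$ on $X$ such that
\[
f\prec g\iff\tau\circ f\prec_d\tau\circ g.
\]
\end{theorem}

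\begin{proof}
If such $\tau$ and $d$ exist, then $G$ contains the maps $t\mapsto\tau^{-1}(\tau(t)+r)$, and so is transitive. Conversely, let $\prec$ be homogeneous. We first note the following.
\begin{enumerate}
\item[($*$)] Let $\theta:\RR\to\RR$ be order preserving with dense range, and let $W$ be the set of points near which $\theta$ is constant. If $W$ is $G$-invariant, then $\theta\in H$.
\end{enumerate}
Indeed, $\theta$ is continuous and onto, so $\RR\setminus W$ is a nonempty closed $G$-invariant set. Hence, $W=\varnothing$ and $\theta$ is strictly increasing.

Let $Z$ be the centralizer of $G$ in $H$. The fixed points of a member of $Z$ form a closed $G$-invariant set, which is thus $\varnothing$ or $\RR$. Therefore, there are $\chi$ and $\tau$ satisfying \eqref{eq:holder}. We claim that they can be chosen with $\tau\in H$. If $\chi[Z]$ is not dense in $\RR$, then $Z$ is trivial or is generated by a homeomorphism without fixed points, and such a homeomorphism is conjugate in $H$ to a translation. If $\chi[Z]$ is dense, then $\tau$ has dense range, and for $s<t$ it follows from \eqref{eq:holder} that
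\[
\tau(s)=\tau(t)\iff\kappa(s)>t\text{ for all }\kappa\in Z\text{ with }\chi(\kappa)>0.
\]
The condition on the right is preserved by $G$, so $\tau\in H$ by ($*$). This proves the claim.

For $x,y\in X$, define $\kappa_{xy}:\RR\to[-\infty,\infty]$ by
\[
\kappa_{xy}(t)=\sup\{a(x):a\prec b\text{ and }b(y)<t\}.
\]
This map is order preserving and commutes with $G$, where $G$ fixes $\pm\infty$. The preimages of $-\infty$ and $\infty$ are a $G$-invariant downset and a $G$-invariant upset. Since $G$ fixes no real number, each is $\varnothing$ or $\RR$, and the first is not $\RR$ because $\prec$ is nonempty. Thus, $\kappa_{xy}$ is constantly $\infty$ or is real-valued. In the latter case its range is $G$-invariant, hence dense, and so $\kappa_{xy}\in Z$ by ($*$). We show that
\begin{equation}\label{eq:kappa}
f\prec g\iff f(x)\le\kappa_{xy}(g(y))\text{ for all }x,y\in X.
\end{equation}
If $f\prec g$, then $f(x)\le\kappa_{xy}(t)$ for all $t>g(y)$, and we let $t$ decrease to $g(y)$. Conversely, assume the right side and let $\eps>0$. For all $x,y$ there are $a\prec b$ with $f(x)-\eps<a(x)$ and $b(y)<g(y)$. By Lemma~\ref{lem:two}(1) and (P2), $f-\eps\prec g$. Since $\prec$ is closed, $f\prec g$.

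The relation $\{(\tau\circ f,\tau\circ g):f\prec g\}$ is a closed lattice proximity. By \eqref{eq:holder} and \eqref{eq:kappa}, it consists of the pairs $(f',g')$ such that $f'(x)\le g'(y)+\chi(\kappa_{xy})$ whenever $\kappa_{xy}\in Z$. It is therefore invariant, and so has the form $\prec_d$ by Theorem~\ref{thm:signed}.
\end{proof}

\begin{example}\label{ex:F}
For $f,g\in C(X)$, let $f\prec g$ mean that for each $x\in X$ there is $n\in\ZZ$ with $f(x)\le n\le g(x)$. This relation satisfies (P1)--(P4), (P6), and (P7), and is invariant under integer translations. It is closed since $\bigcup_{n\in\ZZ}(-\infty,n]\times[n,\infty)$ is closed in $\RR^2$. Recall that $X$ is an \emph{$F$-space} if disjoint cozero sets of $X$ are completely separated. We claim that (P5) holds iff $X$ is an $F$-space.

Assume (P5), and let $u,v:X\to[0,1]$ be continuous with disjoint cozero sets. Then $u\prec1-v$. If $u\prec h\prec1-v$, then $h\ge1$ on $\{u>0\}$ and $h\le0$ on $\{v>0\}$. Conversely, let $X$ be an $F$-space and $f\prec g$. After an integer translation, $0\le f\le g\le N$ for some $N\in\NN$. For $0\le n<N$, the cozero sets $\{f>n\}$ and $\{g<n+1\}$ are disjoint. Choose a continuous $h_n:X\to[0,1]$ equal to $1$ on the first and $0$ on the second. Then $h=\sum_nh_n$ satisfies $\lceil f\rceil\le h\le\lfloor g\rfloor$, so $f\prec h\prec g$.

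Now let $X=\beta[0,\infty)\setminus[0,\infty)$, which is an infinite compact connected $F$-space \cite[6.10 and 14.27]{GJ60}. Then $\prec$ is closed and satisfies (P1)--(P7). Its reflexive elements are integer-valued, hence constant. Take a continuous surjection $w:X\to[0,1]$, and set $f=(2w-1)\vee0$ and $g=2w\wedge1$. Then $f\prec g$, but no constant lies between $f$ and $g$. Thus, $\prec$ is not reflexive.
\end{example}

\begin{remark}
Example~\ref{ex:F} shows that Theorem~\ref{thm:refl} fails if both (T) and (P8) are omitted. Moreover, the relation defined there satisfies (P5) on each finite subspace of $[0,1]$, but not on $[0,1]$. So for general closed subordinations, (P5) cannot be tested on finite subspaces, as the triangle inequality can. Closedness is also needed in Theorem~\ref{thm:refl}: on a nonzero algebra, the relation ``$a+\eps\le b$ for some $\eps>0$'' is an invariant proximity with no reflexive elements.
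\end{remark}

\section{Comparison with the work of Abbadini and Hofmann}\label{sec:eq}

It is proved in \cite{AH26}, by exhibiting a regular injective regular cogenerator, that $\Met$ is dual to a variety with operations of at most countable arity. It is also shown there that finitary operations do not suffice. We use Theorem~\ref{thm:main} to give explicit operations and equations, and then reduce them to finitely many.

Boundedness will be handled by using one sort for each interval $[-n,n]$. For completeness and the archimedean property we adapt the limit operation of \cite{Abb19,Abb21}. Given a sequence $\vec a=(a_0,a_1,\dots)$ in $L\in\utl$, set
\[
\mu_0=a_0,\qquad\mu_{j+1}=\mu_j\vee\big(a_{j+1}\wedge(\mu_j+2^{-j})\big).
\]
Then $\mu_j\le\mu_{j+1}\le\mu_j+2^{-j}$, so $\lambda(\vec a):=\lim_j\mu_j$ exists. We have $a_0\le\mu_j\le a_0\vee\dots\vee a_j$. Also, if $a_j\le a_{j+1}\le a_j+2^{-j}$ for all $j$, then $\mu_j=a_j$ for all $j$. Therefore:
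\begin{enumerate}[label=(L\arabic*)]
\item $\mu_j\le\lambda(\vec a)\le\mu_j+2^{1-j}$ for each $j$;
\item $\lambda(a_0\wedge b,a_1\wedge b,a_2\wedge b,\dots)\le b$;
\item $\lambda(a-1,a-\frac12,a-\frac14,\dots)=a$.
\end{enumerate}

\begin{definition}
Let $\mathsf V$ be the variety with sorts $L_n$ $(n\in\NN)$ and operations
\begin{gather*}
0\in L_n,\qquad\vee,\wedge:L_n^2\to L_n,\qquad\lambda:L_n^\NN\to L_n,\\
t_r^{nm}:L_n\to L_m\quad(r\in\mathbb Q,\ n+|r|\le m),\qquad p^{mn}:L_m\to L_n\quad(n\le m),
\end{gather*}
defined by the following countable set of equations.
\begin{enumerate}[label=(V\arabic*)]
\item Each $L_n$ is a distributive lattice, and each $t_r^{nm}$ preserves $\vee$ and $\wedge$.
\item $t_0^{nn}a=a$ and $t_s^{ml}t_r^{nm}a=t_{r+s}^{nl}a$.
\item $t_0^{nm}$ preserves $0$ and $\lambda$, and $t_0^{nm}a\le t_r^{nm}a$ for $r\ge0$.
\item $p^{mn}t_0^{nm}a=a$ and $t_0^{nm}p^{mn}a=(a\vee t_{-n}^{0m}0)\wedge t_n^{0m}0$.
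\item For each $n$, (L1)--(L3) hold for variables of sort $n$.
\end{enumerate}
In (V5), translation by $r$ is read as $t_r$, and operations $t_0$ are inserted to make the sorts match. By (V1)--(V3), it does not matter how this is done.
\end{definition}

\begin{proposition}\label{prop:V}
$\mathsf V$ is equivalent to $\utl$.
\end{proposition}

\begin{proof}
For $L\in\utl$, set $L_n=\{a\in L:-n\le a\le n\}$, $t_r^{nm}a=a+r$, and $p^{mn}a=(a\vee-n)\wedge n$. With $\lambda$ as above, this is an algebra in $\mathsf V$.

Conversely, take an algebra in $\mathsf V$. By (V4), the maps $t_0^{nm}$ are one-to-one, and we treat them as inclusions. By (V1)--(V3), $L=\bigcup_nL_n$ is a distributive lattice with a distinguished element $0$ and an action of $\mathbb Q$ by automorphisms such that $a\le a+r$ for $r\ge0$. By (V4), $L_n$ is the interval $[-n,n]$ of $L$ and $p^{mn}$ is truncation. In particular, $L$ is bounded, and $\lambda$ is defined on all bounded sequences and satisfies (L1)--(L3).

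If $a-2^{-j}\le b$ for all $j$, then (L3) and (L2) give
\[
a=\lambda\big((a-1)\wedge b,(a-\tfrac12)\wedge b,\dots\big)\le b.
\]
Thus, $L$ is archimedean, and $\rho$, defined using rational $r$, makes it a metric space. By (L1), $\lambda(\vec a)=\lim_j\mu_j$. Each Cauchy sequence has a subsequence $(c_j)$ with $\rho(c_j,c_{j+1})<2^{-j-1}$. The bounded sequence $a_j=c_j-2^{-j}$ satisfies $a_j\le a_{j+1}\le a_j+2^{-j}$. Hence, $\mu_j=a_j$, and $(c_j)$ converges to $\lambda(\vec a)$. Therefore, $L$ is complete. Since $\rho(a+r,a+s)\le|r-s|$, the action of $\mathbb Q$ extends uniquely by continuity to an action of $\RR$, and $L\in\utl$.

The two constructions are mutually inverse up to isomorphism. Homomorphisms in $\mathsf V$ and morphisms in $\utl$ are both continuous for $\rho$. So the former preserve real translations and the latter preserve $\lambda$, and hence they correspond to each other.
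\end{proof}

The passage to one sort and finitely many equations is a general coding argument. It combines the replacement of several sorts by their product \cite{Bar72} with an infinite version of the matrix power of a variety (see \cite{McK96}). As usual for infinitary algebras, terms are well-founded but need not be finite.

\begin{lemma}\label{lem:pack}
Let $\mathsf W$ be a variety with sorts indexed by $\NN$, a constant $0$ of each sort, countably many operations of at most countable arity, and countably many equations. Then $\mathsf W$ is equivalent to a single-sorted variety with one constant, three unary operations, one operation of countable arity, and eight equations.
\end{lemma}

\begin{proof}
Let $J=\NN\times\ZZ$, and take a variable $v_{(n,k)}$ of sort $n$ for each $(n,k)\in J$. After adding duplicate operation symbols and equations identifying them, we may list the symbols other than $0$ with values in sort $n$, without repetition, as $\omega_{(n,k)}$ $(k\in\ZZ)$. For $j\in J$, assign to the argument places of $\omega_j$ distinct variables $v_i$ $(i\in I_j)$ of the appropriate sorts.

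For an algebra $B=(B_n)$ of this signature, let $\widehat B=\prod_{(n,k)\in J}B_n$. Equip it with the constant $0=(0)_{j\in J}$, the shift $(\sigma x)_{(n,k)}=x_{(n,k+1)}$, its inverse $\sigma^{-1}$, and the operations
\[
(\Omega x)_j=\omega_j\big((x_i)_{i\in I_j}\big),\qquad(\Delta_{i\in J}\,x^i)_j=x^j_j.
\]
For $I\subseteq J$, let $e_Ix$ be the term $\Delta_ix^i$ in which $x^i=x$ for $i\in I$ and $x^i=0$ otherwise, and write $e_j$ for $e_{\{j\}}$. Then $\widehat B$ satisfies the seven equations
\begin{gather}
\Delta_ix=x,\qquad\Delta_i\Delta_jx^{ij}=\Delta_ix^{ii},\label{eq:F1}\\
\sigma\sigma^{-1}x=x,\qquad\sigma^{-1}\sigma x=x,\qquad\sigma0=0,\label{eq:F2}\\
\sigma\Delta_{(n,k)}x^{(n,k)}=\Delta_{(n,k)}\sigma x^{(n,k+1)},\label{eq:F3}\\
\Omega x=\Delta_j\Omega(e_{I_j}x).\label{eq:F4}
\end{gather}

Conversely, let $P$ satisfy these equations. By \eqref{eq:F1}, $e_j\Delta_ix^i=e_jx^j$ and $\Delta_je_jx=x$. Hence, $x\mapsto(e_jx)_j$ is a bijection $P\to\prod_je_j[P]$ under which $\Delta$ has the form above. By \eqref{eq:F2} and \eqref{eq:F3}, $\sigma e_{(n,k+1)}=e_{(n,k)}\sigma$, so $\sigma^k$ maps $e_{(n,k)}[P]$ bijectively onto $B_n:=e_{(n,0)}[P]$. Thus, the coordinates $x_{(n,k)}=e_{(n,0)}\sigma^kx$ identify $P$ with $\prod_{(n,k)}B_n$ and $\sigma$ with the shift. By \eqref{eq:F4}, $(\Omega x)_j$ depends only on the $x_i$ with $i\in I_j$, and so defines an operation $\omega_j$. Therefore, $P\cong\widehat B$.

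The formula for the coordinates shows that a map $\widehat B\to\widehat{B'}$ preserves $0$, $\Delta$, and $\sigma^{\pm1}$ iff it acts coordinatewise by maps $B_n\to B'_n$ preserving $0$. It then preserves $\Omega$ iff these maps form a homomorphism. So $B\mapsto\widehat B$ is an equivalence onto the models of \eqref{eq:F1}--\eqref{eq:F4}.

It remains to express that $B\in\mathsf W$. View $x\in\widehat B$ as an assignment of values to the variables $v_j$. For each term $u$ of sort $n$ and each $j=(n,k)$, there is a unary term $u^{[j]}$ in the new signature, independent of $B$, such that $u^{[j]}(x)_j=u(x)$. This is proved by induction on $u$. For a variable we use a power of $\sigma$, and for $0$ we use $0$. For $u=\omega_{j'}((u_i)_{i\in I_{j'}})$ we apply a power of $\sigma$ to $\Omega\Delta_iy^i$, where $y^i=u_i^{[i]}(x)$ for $i\in I_{j'}$ and $y^i=0$ otherwise.

Each equation involves only countably many variables. So, adding trivial equations if needed, we may list the equations of $\mathsf W$ as $u_j=w_j$ $(j\in J)$, in the variables $v_i$, with $u_{(n,k)}$ of sort $n$. They all hold in $B$ iff $\widehat B$ satisfies the eighth equation
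\[
\Delta_j\,u_j^{[j]}(x)=\Delta_j\,w_j^{[j]}(x).\qedhere
\]
\end{proof}

Theorem~\ref{thm:main}, Proposition~\ref{prop:V}, and Lemma~\ref{lem:pack} now give the following strengthening of the main result of \cite{AH26}.

\begin{theorem}
$\Met$ is dually equivalent to the variety $\mathsf V$, and to a single-sorted variety with five operations, each of at most countable arity, defined by eight equations.
\end{theorem}

\end{document}
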